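\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{lema}{Lemma}[section]
\newtheorem{teor}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{mteor}{Theorem}
\renewcommand{\themteor}{\Alph{mteor}}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{obs}[lema]{Remark}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\toba}{\mathfrak{B}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\com}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hb}{\mathrm{H}_{b}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\op}{\operatorname{op}}
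\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rad}{\operatorname{Rad}}
\def\pf{\begin{proof}}
\def\epf{\end{proof}}

\begin{document}

\title{On Hopf algebras over basic Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic zero. Suppose that its coradical generates a basic Hopf algebra whose group of characters is abelian or of odd order. We prove that $H$ is a cocycle deformation of the bosonization of a Nichols algebra, and a twist of a copointed Hopf algebra. In the abelian case this classifies all such $H$. Along the way we show that the third bialgebra cohomology vanishes for every finite-dimensional bosonization of diagonal type over a semisimple Hopf algebra. As an application, we list the isomorphism classes of finite-dimensional Hopf algebras over the $8$-dimensional Hopf algebra $\Kk$ whose coradical is not a subalgebra.
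\end{abstract}

\maketitle

\section*{Introduction}

We fix an algebraically closed field $\Bbbk$ of characteristic zero. Much of what is known about the classification of finite-dimensional Hopf algebras over $\Bbbk$ comes from the lifting method \cite{AS}, which requires the coradical $H_0$ to be a subalgebra. Andruskiewitsch and Cuadra \cite{AC} removed this requirement by starting from the \emph{Hopf coradical} $H_{[0]}$, the subalgebra generated by $H_0$. Its wedge powers $H_{[n]}=\bigwedge^{n+1}H_{[0]}$ form the \emph{standard filtration}, and the associated graded Hopf algebra is a bosonization $\gr H\simeq R\# H_{[0]}$. One calls $R$ the \emph{diagram} of $H$, and says that $H$ is a Hopf algebra \emph{over} $L$ if $H_{[0]}\simeq L$. To classify the Hopf algebras over a given $L$, one has to
\begin{enumerate}
\item[$(a)$] find the finite-dimensional Nichols algebras $\toba(Z)$ in $\yd{L}$;
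\item[$(b)$] find their \emph{liftings}, that is, all $H$ with $\gr H\simeq\toba(Z)\#L$;
\item[$(c)$] decide whether every diagram is a Nichols algebra.
\end{enumerate}

Garc\'ia and Giraldi \cite{GG} carried out $(a)$ and $(b)$ for indecomposable $Z$ when $L=\Kk$ is the $8$-dimensional Hopf algebra whose coradical is not a subalgebra. Xiong \cite{X} dealt with decomposable $Z$. His result is a list of families depending on parameters, in two of which one defining relation is left undetermined.

The algebra $\Kk$ is \emph{basic}: its simple modules have dimension one. For every basic $L$ with abelian group of characters, Andruskiewitsch and Angiono \cite[Theorem 1.3]{AA1} settled $(c)$ and reduced $(a)$ to Heckenberger's classification \cite{H1}. They left $(b)$ as an open problem \cite[Question 3]{AA1}. Nichols algebras and some liftings over duals of Radford algebras are computed in \cite{BGGM,XH1}, and \cite{XH2} determines which of these basic $L$ are generated by their coradical.

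Our first result solves $(b)$ for the whole class considered in \cite{AA1}, and reaches non-abelian groups as well. We write $H^J$ for the Hopf algebra obtained by conjugating the comultiplication of $H$ by a twist $J$.

\begin{mteor}\label{thm:A}
Let $L$ be a finite-dimensional basic Hopf algebra generated by its coradical, and suppose that $G=\Alg(L,\Bbbk)$ is abelian or has odd order. There is a twist $J\in L\ot L$ with $L^J\simeq\toba(V)\#\Bbbk^G$ for some $V$, and the following hold.
\begin{enumerate}
\item[$(i)$] The assignment $H\mapsto H^J$ is a bijection from the finite-dimensional Hopf algebras with Hopf coradical $L$ to the finite-dimensional Hopf algebras that contain $L^J$ and have coradical $\Bbbk^G$.
\item[$(ii)$] Each such $H$ satisfies $\gr H\simeq\toba(Z)\#L$, with $Z\in\yd{L}$ semisimple.
\item[$(iii)$] Each such $H$ is a cocycle deformation of $\gr H$.
\end{enumerate}
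\end{mteor}

If $G$ is abelian, then $H^J$ is pointed with abelian group, and such Hopf algebras were classified by Angiono and Garc\'ia Iglesias \cite{AG}. So $(i)$ gives a list of all Hopf algebras over $L$; see Corollary \ref{cor:abelian}. In this case $(ii)$ is due to \cite{AA1}.

It is also proved in \cite{AG} that liftings of diagonal type are cocycle deformations, provided that the braiding has a principal realization. For non-abelian $G$ this proviso may fail. We remove it by means of the following theorem on the Gerstenhaber--Schack cohomology $\Hb^{*}$.

\begin{mteor}\label{thm:B}
Let $K$ be a semisimple Hopf algebra and let $W\in\yd{K}$ be of diagonal type, with $\dim\toba(W)<\infty$. Then $\Hb^3(\toba(W)\#K)=0$.
\end{mteor}

It follows that every lifting of $\toba(W)\#K$ is a cocycle deformation. This gives in particular a proof of that part of \cite{AG} which avoids its case-by-case appendix. We do rely on a property of the defining relations established in \cite{AKM}. The idea of trivializing liftings by gauge transformations, with obstructions in degree three, comes from \cite{ABM,AAM}. The invariance of the Drinfeld double under reflections was used to study cohomology in \cite{AAPW}, and twists dual to liftings were considered in \cite{AGI}.

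For $L=\Kk$ we obtain complete presentations and the isomorphism classes. The twist $\Ff$ and the notation below are defined in Section \ref{sec:K}.

\begin{mteor}\label{thm:C}
Every finite-dimensional Hopf algebra over $\Kk$ is isomorphic to $A^{\Ff}$ for exactly one $A$ in the following list, where $k\in\{1,3\}$ and $\mu,\nu,\mu_1,\mu_3\in\{0,1\}$:
\begin{enumerate}
\item[$(i)$] $\toba(x\oplus z_1^{\oplus r}\oplus z_3^{\oplus s})\#\Bbbk\Gamma$ with $r,s\geq0$, of dimension $2^{r+s+3}$;
\item[$(ii)$] $\toba(x\oplus w_k)\#\Bbbk\Gamma$ and $\uu_k(\mu)$, of dimension $64$;
\item[$(iii)$] $\toba(x\oplus w_k\oplus z_1)\#\Bbbk\Gamma$, $\toba(x\oplus w_1\oplus w_3)\#\Bbbk\Gamma$, $\uu_k(\mu,\nu)$ and $\uu_{1,3}(\mu_1,\mu_3)$, of dimension $1024$.
\end{enumerate}
In particular, outside the series $(i)$ there are exactly $21$ isomorphism classes.
\end{mteor}

One would like to have Theorem \ref{thm:A} for every finite group $G$. We do not prove this; already for $L=\Bbbk^G$ it contains the Andruskiewitsch--Schneider conjecture on generation in degree one. We do show that the general case follows from the corresponding statement for pointed and copointed Hopf algebras; see Theorem \ref{thm:general}.

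Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:twist} we study the behaviour of the standard filtration under twisting. Theorems \ref{thm:B}, \ref{thm:A} and \ref{thm:C} are proved in Sections \ref{sec:coh}, \ref{sec:basic} and \ref{sec:K}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Hopf algebras are finite-dimensional, apart from some auxiliary ones given by generators and relations. We refer to \cite{Mo,AS} for the general theory. We use freely that a cosemisimple Hopf algebra $K$ is semisimple, that $\yd{K}$ is then a semisimple category, and that a finite-dimensional Hopf algebra has no non-zero primitive elements.

For a Hopf subalgebra $L\subseteq H$, the wedge power $\bigwedge^{n+1}L$ is the kernel of the map $H\to(H/L)^{\ot(n+1)}$ induced by the iterated comultiplication. These spaces exhaust $H$ if and only if $H_0\subseteq L$. In that case they form a Hopf algebra filtration, and we denote the associated graded Hopf algebra by $\gr_LH$. If $L$ is generated by its coradical, then $H_0\subseteq L$ is equivalent to $H_{[0]}=L$. When $H_0$ is a Hopf subalgebra, the diagram $R$ of $H$ is coradically graded and $R(1)$ is the \emph{infinitesimal braiding} of $H$.

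\subsection{Twists and cocycles}
A \emph{twist} of $H$ is an invertible $J\in H\ot H$ such that
\[
(J\ot1)(\com\ot\id)(J)=(1\ot J)(\id\ot\com)(J),\qquad (\eps\ot\id)(J)=1=(\id\ot\eps)(J).
\]
Then $H^J$ is the algebra $H$ with comultiplication $J\com(\cdot)J^{-1}$. A \emph{cocycle} $\sigma\colon H\ot H\to\Bbbk$ is a twist of $H^*$. The \emph{cocycle deformation} $H_\sigma$ is the coalgebra $H$ with multiplication $\sigma*m*\sigma^{-1}$, so that $(H_\sigma)^*=(H^*)^{\sigma}$. We say that $\sigma$ is \emph{trivial on} a Hopf subalgebra $M$ if it restricts to $\eps\ot\eps$ on $M\ot M$. Two Hopf algebras are cocycle deformations of each other if and only if there is a bi-Galois object for them \cite{S}.

\subsection{Nichols algebras}\label{subsec:nichols}
Let $K$ be semisimple and let $W=V\oplus U$ in $\yd{K}$. Grade $\toba(W)\#K$ by giving $U$ degree one, and $V$ and $K$ degree zero. By \cite[Proposition 8.6]{HS} and \cite[Proposition 3.5]{AHS}, see \cite[\S2]{AA1}, there is an isomorphism of graded Hopf algebras
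\begin{equation}\label{eq:split}
\toba(W)\#K\simeq\toba(Z_U)\#\big(\toba(V)\#K\big),
\end{equation}
where $Z_U=\ad\toba(V)(U)$ is a semisimple Yetter--Drinfeld module over $\toba(V)\#K$.

We say that $W$ is of \emph{diagonal type} if it has a basis $x_1,\dots,x_\theta$ with $c(x_i\ot x_j)=q_{ij}\,x_j\ot x_i$. Let $K=\Bbbk\Gamma$ with $\Gamma$ abelian. Then we may take $x_i$ of degree $g_i\in\Gamma$, with $\Gamma$ acting on it by a character $\chi_i$, and $q_{ij}=\chi_j(g_i)$. The Nichols algebra is $\Z^\theta$-graded by $\deg x_i=\alpha_i$. For $\delta=\sum n_i\alpha_i$ we put $g_\delta=\prod g_i^{n_i}$ and $\chi_\delta=\prod\chi_i^{n_i}$, and for $r$ homogeneous of degree $\delta$ we also write $g_r$ and $\chi_r$. Assume that $\toba(W)=T(W)/I$ is finite-dimensional. We shall quote three results.
\begin{enumerate}
\item[(N1)] \cite[Theorem 2]{An} The diagram of a pointed Hopf algebra with abelian group of group-like elements is a Nichols algebra.
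\item[(N2)] \cite[\S6]{AKM} If $\beta$ is a degree occurring in the space $I/(WI+IW)\simeq\Tor_2^{\toba(W)}(\Bbbk,\Bbbk)$ of minimal relations, then $(g_\beta,\chi_\beta)\neq(g_i,\chi_i)$ for all $i$.
\item[(N3)] \cite[Theorem 1.1 and \S1.1]{AG} Attach to each defining relation $r$ of $\toba(W)$ a scalar $\lambda_r$, equal to zero unless $\chi_r=\eps$ and $g_r\neq1$. Then there is a lifting $\uu(\boldsymbol\lambda)$ of $\toba(W)\#\Bbbk\Gamma$ with relations $\tilde r=\lambda_r(1-g_r)$. Here $\tilde r$ is constructed recursively, and equals $r$ plus terms of lower degree that depend only on the scalars of the earlier relations. Every lifting is isomorphic to some $\uu(\boldsymbol\lambda)$.
\end{enumerate}

\subsection{Bialgebra cohomology}
For a Hopf algebra $E$ and $p,q\geq0$, let $C^{p,q}$ be the space of linear maps $E^{\ot p}\to E^{\ot q}$ that vanish when some argument is $1$ and are annihilated by $\eps$ in each output factor. The Hochschild differential $\partial\colon C^{p,q}\to C^{p+1,q}$ and its coalgebra analogue $\partial'\colon C^{p,q}\to C^{p,q+1}$ commute; see \cite{GS} or \cite[\S2.4]{AKM}. We denote by $\Hb^*(E)$ the cohomology of the total complex, with differential $\partial-(-1)^n\partial'$ in total degree $n$. The edges $p=0$ and $q=0$ are included. By \cite{T},
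\begin{equation}\label{eq:taillefer}
\Hb^n(E)\simeq\Ext^n_{\yd{E}}(\Bbbk,\Bbbk)\simeq\Ext^n_{D(E)}(\Bbbk,\Bbbk),
\end{equation}
where $D(E)$ is the Drinfeld double. Hence $\Hb^n(E)$ does not change when $E$ is replaced by its dual, a twist or a cocycle deformation.

\section{Twisting the standard filtration}\label{sec:twist}

We begin by observing that a twist supported on the bottom term of the filtration does not alter the filtration.

\begin{lema}\label{lem:filtration}
Let $L\subseteq H$ be a Hopf subalgebra and $J\in L\ot L$ a twist. The wedge powers of $L^J$ in $H^J$ coincide with those of $L$ in $H$. Hence $H_0\subseteq L$ if and only if $(H^J)_0\subseteq L^J$, and in that case $\gr_{L^J}(H^J)=(\gr_LH)^J$.
\end{lema}

\pf
The $n$-fold comultiplications of $H$ and $H^J$ are conjugate by an invertible element of $L^{\ot(n+1)}$. The kernel of $H^{\ot(n+1)}\to(H/L)^{\ot(n+1)}$ is an $L^{\ot(n+1)}$-subbimodule, so it is stable under this conjugation. This proves the first assertion. The others follow from it, since $J$ has degree zero.
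\epf

\begin{lema}\label{lem:commute}
Let $M\subseteq E$ be a Hopf subalgebra, $J\in M\ot M$ a twist and $\sigma$ a cocycle of $E$ that is trivial on $M$. Then $(E_\sigma)^J$ is a cocycle deformation of $E^J$.
\end{lema}

\pf
Let $T$ be the space $E$ with the product $s\cdot t=\sigma(s_{(1)},t_{(1)})s_{(2)}t_{(2)}$. It is an $(E_\sigma,E)$-bi-Galois object, whose coactions $\lambda$ and $\rho$ are both given by $\com$. The products of $T$, $E$ and $E_\sigma$ agree on $M$. So we may regard $J$ as an element of $E_\sigma\ot T$ and of $T\ot E$, and define algebra maps
\[
\lambda^J=J\lambda(\cdot)J^{-1},\qquad \rho^J=J\rho(\cdot)J^{-1}.
\]
Since $\lambda$ and $\rho$ restrict to the comultiplication of $M$, the twist equation shows that $\lambda^J$ and $\rho^J$ are commuting coactions of $(E_\sigma)^J$ and $E^J$.

The canonical map of the Hopf algebra $M^J$ is bijective, whence $(M\ot1)J\com(M)=M\ot M$. Therefore
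\[
(T\ot1)\rho^J(T)=(T\ot1)\,J\com(M)\,\rho(T)J^{-1}=(T\ot M)\rho(T)J^{-1}=T\ot E.
\]
Thus the canonical map $T\ot T\to T\ot E^J$ is onto, and it is bijective by dimension. The same argument applies to $\lambda^J$. So $T$ is an $((E_\sigma)^J,E^J)$-bi-Galois object.
\epf

\begin{prop}\label{prop:transfer}
Let $L\subseteq H$ be a Hopf subalgebra containing $H_0$, and let $J\in L\ot L$ be a twist. Suppose that $H^J$ is a cocycle deformation of $\toba(W)\#K$, where $K$ is semisimple and $W\in\yd{K}$. Then $\gr_LH\simeq\toba(Z)\#L$ with $Z$ semisimple, and $H$ is a cocycle deformation of $\gr_LH$.
\end{prop}

\pf
Write $C=\toba(W)\#K$ and identify $H^J$ with $C_\tau$. By Lemma \ref{lem:filtration}, $L^J$ is a subcoalgebra of $C$ containing its coradical $K$. A subcoalgebra is closed under the product of $C_\tau$ if and only if it is closed under that of $C$. Hence $L^J=M_\tau$ for a Hopf subalgebra $M$ with $K\subseteq M\subseteq C$.

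We first identify $M$. We have $M\cap C_1=K\oplus(V\#K)$ for a Yetter--Drinfeld submodule $V$ of $W$, so $M\supseteq\toba(V)\#K$. Choose a complement $U$ of $V$. The diagram $R$ of $M$ is a graded Hopf subalgebra of $\toba(W)$ with $R(1)=V$. The component $\toba^n(W)\to W^{\ot n}$ of the iterated comultiplication is injective, preserves the degree in $U$, and sends $R(n)$ into $V^{\ot n}$. Thus $R\subseteq\toba(V)$. Comparing dimensions, we get $M=\toba(V)\#K$.

From now on grade $C$ as in \eqref{eq:split}, so that $C(0)=M$. For a graded Hopf algebra $E=\bigoplus_{n\geq0}E(n)$, being of the form $\toba(Z)\#E(0)$ with $Z$ semisimple amounts to the following three conditions:
\begin{itemize}
\item $E$ is generated by $E(0)$ and $E(1)$;
\item $\bigwedge^{n+1}E(0)=\bigoplus_{i\leq n}E(i)$ for all $n$;
\item $E(1)$ is a semisimple Hopf bimodule over $E(0)$.
\end{itemize}
By \eqref{eq:split} they hold for $C$. Since $C_\tau=C$ as a coalgebra, the second condition describes the wedge filtration of $M_\tau$ in $C_\tau$. Taking the terms of top degree in $\tau*m*\tau^{-1}$, we obtain
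\[
\gr_{L^J}(H^J)=C_{\tau_0},\qquad \tau_0=\tau\circ(\pi\ot\pi),
\]
where $\pi\colon C\to M$ is the homogeneous projection. By Lemma \ref{lem:filtration}, $\gr_LH=(C_{\tau_0})^{J^{-1}}$.

Deforming by $\tau_0$ and twisting by $J^{-1}$ both preserve the grading. They also preserve the subalgebra generated in degrees $\leq1$, the wedge powers of the degree zero part, and the Hopf subbimodules of the degree one part. So the three conditions hold for $\gr_LH$, which proves the first assertion.

Finally, $H^J=(C_{\tau_0})_\sigma$ for the cocycle $\sigma=\tau*\tau_0^{-1}$, which is trivial on $L^J$. The second assertion is then Lemma \ref{lem:commute}, applied to the twist $J^{-1}$ of $L^J$.
\epf

\section{The third bialgebra cohomology}\label{sec:coh}

\subsection{Liftings and cohomology}
The next proposition explains the role of $\Hb^3$. Its proof is the usual order-by-order argument, carried out among coquasi-bialgebras; compare \cite{AAM}.

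\begin{prop}\label{prop:rigid}
Let $E=\bigoplus_{n\geq0}E(n)$ be a graded Hopf algebra with $\Hb^3(E)=0$, and let $H$ be a filtered Hopf algebra whose associated graded Hopf algebra is $E$. Then $H\simeq E_\sigma$ for a cocycle $\sigma$ that is trivial on $E(0)$.
\end{prop}

\pf
Split the filtration of $H$ so that the summands of positive degree lie in $\ker\eps$. This identifies $H$ with $E$ as a vector space, with the same unit and counit. Consider coquasi-bialgebra structures $(\omega',m',\com')$ on this space with that unit and counit. Our convention for the reassociator is $\omega'*m'(m'\ot\id)=m'(\id\ot m')*\omega'$. Say that such a structure has \emph{level} $\ell\geq1$ if $\omega'-\eps^{\ot3}$, $m'-m$ and $\com'-\com$ lower the degree by at least $\ell$. The structure of $H$, with trivial reassociator, has level $1$.

Given a structure of level $\ell$, let $(\omega_\ell,m_\ell,\com_\ell)\in C^{3,0}\oplus C^{2,1}\oplus C^{1,2}$ be its component of degree $-\ell$. In degree $-\ell$, the pentagon identity, quasi-associativity, multiplicativity of $\com'$ and coassociativity read
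\[
\partial\omega_\ell=0,\qquad \partial'\omega_\ell+\partial m_\ell=0,\qquad \partial'm_\ell+\partial\com_\ell=0,\qquad \partial'\com_\ell=0.
\]
So $(\omega_\ell,m_\ell,\com_\ell,0)$ is a $3$-cocycle of the total complex. By hypothesis it is the coboundary of a $2$-cochain, which we may take of degree $-\ell$. As $C^{0,2}$ has no elements of negative degree, there are $f\in C^{2,0}$ and $\varphi\in C^{1,1}$ of degree $-\ell$ such that
\[
(\omega_\ell,m_\ell,\com_\ell)=-(\partial f,\ \partial\varphi-\partial'f,\ -\partial'\varphi).
\]
Apply the gauge transformation $\eps\ot\eps+f$, and then pull the structure back along $\id+\varphi$. The first operation adds $(\partial f,-\partial'f,0)$ to the component of degree $-\ell$, and the second adds $(0,\partial\varphi,-\partial'\varphi)$. The new structure therefore has level $\ell+1$.

Since $E$ is finite-dimensional, after finitely many steps we arrive at the structure of $E$. Thus $E$ is isomorphic to the transform of $H$ by a single gauge transformation $\tau$, which is trivial on $E(0)$. Both $H$ and $E$ have trivial reassociator, and this says precisely that $\tau$ is a cocycle. We take for $\sigma$ the inverse of $\tau$, transported to $E$.
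\epf

\subsection{Abelian groups}

\begin{prop}\label{prop:abelian}
Let $\Gamma$ be a finite abelian group and $W\in\yd{\Bbbk\Gamma}$ with $\dim\toba(W)<\infty$. Then $\Hb^3(\toba(W)\#\Bbbk\Gamma)=0$.
\end{prop}

\pf
We use the notation of \S\ref{subsec:nichols}, and put $B=\toba(W)$ and $\Lambda=\Gamma\times\widehat\Gamma$. The Drinfeld double $D_W$ of $B\#\Bbbk\Gamma$ is generated by $\Lambda$ and elements $e_i$, $f_i$, and is $\Z^\theta$-graded by $\deg e_i=\alpha_i=-\deg f_i$. The $e_i$ generate a copy of $B$, the $f_i$ generate a copy of $B^{\op}$, and
\[
e_if_j-f_je_i=\delta_{ij}(g_i-\chi_i^{-1}).
\]
Conjugation by $(h,\gamma)\in\Lambda$ is multiplication by $\chi_\delta(h)\gamma(g_\delta)$ in degree $\delta$. The multiplication map $B\ot\Bbbk\Lambda\ot B^{\op}\to D_W$ is bijective. By \eqref{eq:taillefer}, we must show that the set
\[
\Psi_W=\{\delta\in\Z^\theta:\ \Tor_3^{D_W}(\Bbbk,\Bbbk)_\delta\neq0\}
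\]
is empty.

\smallbreak\noindent\emph{Step 1. If $\delta\in\Psi_W$, then $\chi_\delta=\eps$, and one of $\pm\delta$ is a degree occurring in $\Tor_3^B(\Bbbk,\Bbbk)$. In particular, $\delta\neq0$ and $\delta\in\N_0^\theta\cup-\N_0^\theta$.}

Filter $D_W$ by giving $e_i$ and $f_i$ degree one and $\Lambda$ degree zero. The associated graded algebra is $(B\ot B^{\op})\#\Bbbk\Lambda$. The induced filtration of the bar complex and the K\"unneth formula show that $\Tor_3^{D_W}(\Bbbk,\Bbbk)$ is a $\Z^\theta$-graded subquotient of the $\Lambda$-coinvariants of
\[
\bigoplus_{p+q=3}\Tor_p^{B}(\Bbbk,\Bbbk)\ot\Tor_q^{B^{\op}}(\Bbbk,\Bbbk).
\]
So $g_\delta=1$, $\chi_\delta=\eps$ and $\delta=\beta-\beta'$, where $\beta$ and $\beta'$ occur in $\Tor_p^B$ and $\Tor_q^B$ respectively, with $p+q=3$. In particular, $(g_\beta,\chi_\beta)=(g_{\beta'},\chi_{\beta'})$. The degrees occurring in $\Tor_1^B$ are the $\alpha_i$, so (N2) excludes $\{p,q\}=\{1,2\}$. Hence $p=0$ or $q=0$, as claimed.

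\smallbreak\noindent\emph{Step 2. The sets $\Psi_W$ are compatible with reflections.}

Let $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$ be the reflection at the vertex $i$, where $(c_{ij})$ is the Cartan matrix of $W$. Let $W'\in\yd{\Bbbk\Gamma}$ be the reflected module, with $g'_j=g_{s_i(\alpha_j)}$ and $\chi'_j=\chi_{s_i(\alpha_j)}$. Its Nichols algebra is again finite-dimensional.

The algebra $D_W$ is obtained from the double $U$ studied in \cite{H2} by adjoining $\Lambda$ and identifying the group-like generators $K_j$, $L_j$ with $g_j$, $\chi_j^{-1}$. The Lusztig isomorphism $U\to U'$ of \cite[Theorem 6.11]{H2} preserves the counit, maps degree $\delta$ to degree $s_i(\delta)$, and sends $K_\delta$, $L_\delta$ to $K'_{s_i(\delta)}$, $L'_{s_i(\delta)}$. Since $g'_{s_i(\delta)}=g_\delta$ and $\chi'_{s_i(\delta)}=\chi_\delta$, it extends by the identity of $\Lambda$ to an isomorphism of augmented algebras $D_W\to D_{W'}$. Therefore $\Psi_{W'}=s_i(\Psi_W)$.

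\smallbreak\noindent\emph{Step 3. The set $\Psi_W$ is empty.}

The root system of $W$ is finite, so the longest element of the Weyl groupoid \cite{HY} provides a sequence of reflections whose product exchanges $\N_0^\theta$ and $-\N_0^\theta$. Suppose that $\delta\in\Psi_W$, and follow $\delta$ along this sequence. By Steps 1 and 2, it lies in $\N_0^\theta$ or in $-\N_0^\theta$ at every stage. So some reflection $s_i$ takes it from one of these cones to the other. But $s_i$ changes only the $i$-th coordinate, so at that stage all other coordinates vanish.

Replacing $W$ by the module at that stage, we may assume that $\delta=\pm n\alpha_i$ with $n>0$. By Step 1, $\chi_i^n=\eps$ and $\Tor_3^B(\Bbbk,\Bbbk)_{n\alpha_i}\neq0$. In degree $n\alpha_i$ the bar complex of $B$ is that of the subalgebra $\Bbbk[x_i]/(x_i^N)$, where $N\geq2$ is the order of $q_{ii}$. For this algebra, $\Tor_3$ is concentrated in degree $N+1$. Hence $n=N+1$ and $q_{ii}=q_{ii}^{N+1}=\chi_i^n(g_i)=1$, a contradiction.
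\epf

\subsection{Change of the semisimple Hopf algebra}

\begin{lema}\label{lem:change}
Let $K$ be semisimple and let $R$ be a connected graded Hopf algebra in $\yd{K}$. Let $K'$ be either
\begin{enumerate}
\item[$(i)$] a Hopf subalgebra of $K$ containing the coefficients of the coaction on $R$, or
\item[$(ii)$] a quotient Hopf algebra of $K$ through which the action on $R$ factors.
\end{enumerate}
Then $R$ is a Hopf algebra in $\yd{K'}$ with the same braiding, and $\Hb^n(R\#K)$ embeds in $\Hb^n(R\#K')$ for all $n$.
\end{lema}

\pf
The first assertion is clear. Case $(ii)$ of the second follows from case $(i)$ applied to $(R\#K)^*\simeq R^*\#K^*$. So we assume $(i)$, and put $A=R\#K$ and $A'=R\#K'$.

For $N\in\yd{A'}$, the module $\Ind N=A\ot_{A'}N$ belongs to $\yd{A}$, with coaction
\[
h\ot v\mapsto h_{(1)}v_{(-1)}\Ss(h_{(3)})\ot h_{(2)}\ot v_{(0)}.
\]
The functor $\Ind$ is exact because $A$ is free over $A'$. Its right adjoint sends $P\in\yd{A}$ to its largest $A'$-subcomodule. This functor is exact too. Indeed, let $Q$ be the sum of the simple subcoalgebras of $K$ not contained in $K'$. Then $K'Q\subseteq Q$ by Frobenius reciprocity, so $A=A'\oplus(R\#Q)$ as a coalgebra. It follows that
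\[
\Ext^n_{\yd{A}}(\Ind\Bbbk,\Bbbk)\simeq\Ext^n_{\yd{A'}}(\Bbbk,\Bbbk).
\]

Now $\Ind\Bbbk$ is spanned by the elements $h\ot1$ with $h\in K$. Hence its coaction has coefficients in $K$, and the augmentation ideal $R^+$ acts on it by zero, because $R^+K=KR^+$. So its subobjects in $\yd{A}$ are the same as its subobjects in the semisimple category $\yd{K}$. The surjection $\Ind\Bbbk\to\Bbbk$ therefore splits in $\yd{A}$, and we conclude by \eqref{eq:taillefer}.
\epf

\begin{lema}\label{lem:reduce}
Let $K$ be semisimple and let $R$ be a coradically graded connected Hopf algebra in $\yd{K}$, with $W=R(1)$ of diagonal type. Then an operation of type $(i)$ followed by one of type $(ii)$ replaces $K$ by the group algebra of an abelian group.
\end{lema}

\pf
Each $R(n)$ embeds in $W^{\ot n}$, so it suffices to check the conditions of Lemma \ref{lem:change} on $W$. Let $x_1,\dots,x_\theta$ be a basis diagonalizing the braiding, and write the coaction as $x_i\mapsto\sum_jt_{ij}\ot x_j$. The $t_{ij}$ generate a Hopf subalgebra $K'$, and the form of the braiding says that $t_{ij}\cdot x_k=\delta_{ij}q_{ik}x_k$. So $K'$ acts on $x_k$ by a character $\chi_k$.

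Let $X$ be the group generated by the $\chi_k$. The action of $K'$ factors through its quotient $\Bbbk^X$, and
\[
(\chi_{k_1}\cdots\chi_{k_n})(t_{ij})=\delta_{ij}\,q_{ik_1}\cdots q_{ik_n}.
\]
Hence the image of $t_{ij}$ in $\Bbbk^X$ is zero for $i\neq j$ and group-like for $i=j$. Thus $\Bbbk^X$ is commutative and generated by group-like elements.
\epf

\subsection*{Proof of Theorem \ref{thm:B}}
By Lemmata \ref{lem:change} and \ref{lem:reduce}, $\Hb^3(\toba(W)\#K)$ embeds in $\Hb^3(\toba(W)\#\Bbbk\Gamma)$ for an abelian group $\Gamma$. The latter vanishes by Proposition \ref{prop:abelian}. \qed

\begin{cor}\label{cor:diagonal}
Let $A$ be a Hopf algebra whose coradical $K$ is a Hopf subalgebra and whose infinitesimal braiding $W$ is of diagonal type. Then $A\simeq(\toba(W)\#K)_\sigma$ for a cocycle $\sigma$ that is trivial on $K$, and $\Hb^3(A)=0$.
\end{cor}

\pf
By Lemma \ref{lem:reduce}, the diagram $R$ of $A$ is also the diagram of a pointed Hopf algebra $R\#\Bbbk\Gamma$ with $\Gamma$ abelian. So $R=\toba(W)$ by (N1). Now apply Theorem \ref{thm:B}, Proposition \ref{prop:rigid} and the invariance of $\Hb^3$ under cocycle deformation.
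\epf

\section{Hopf algebras over basic Hopf algebras}\label{sec:basic}

We isolate what is needed from the classical lifting method as a property of a semisimple Hopf algebra $K$:
\begin{enumerate}
\item[(P)] for $K'=K$ and for $K'=K^*$, every Hopf algebra having $K'$ as its coradical and as a Hopf subalgebra is a cocycle deformation of $\toba(W)\#K'$ for some $W\in\yd{K'}$.
\end{enumerate}

\begin{teor}\label{thm:general}
Let $L$ be a Hopf algebra generated by its coradical. Suppose that the Jacobson radical $\Rad L$ is a Hopf ideal and that $K=L/\Rad L$ satisfies \emph{(P)}. Then all the conclusions of Theorem \ref{thm:A} hold, with $K$ in place of $\Bbbk^G$.
\end{teor}

\pf
The coradical of $L^*$ is the Hopf subalgebra $K^*$. By (P), $L^*$ is a cocycle deformation of the bosonization of a Nichols algebra over $K^*$. Dualizing, we find a twist $J$ of $L$ and $V\in\yd{K}$ such that $L^J\simeq\toba(V)\#K$. In particular, the coradical of $L^J$ is $K$.

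Let $H$ contain $L$. By Lemma \ref{lem:filtration}, $H_{[0]}=L$ if and only if $(H^J)_0\subseteq L^J$, that is, if and only if $(H^J)_0=K$. This proves $(i)$, the inverse bijection being the twist by $J^{-1}$. If $H_{[0]}=L$, then (P) applies to $H^J$, and Proposition \ref{prop:transfer} gives $(ii)$ and $(iii)$.
\epf

\subsection*{Proof of Theorem \ref{thm:A}}
As $L$ is basic, $\Rad L$ is a Hopf ideal and $L/\Rad L=\Bbbk^G$. Every $W\in\yd{\Bbbk G}$ with $\dim\toba(W)<\infty$ is of diagonal type. This is clear if $G$ is abelian, and it is proved in \cite{AHV} if $G$ has odd order. The same holds in $\yd{\Bbbk^G}$, because $(\toba(W)\#\Bbbk^G)^*\simeq\toba(W^*)\#\Bbbk G$ and the transpose of a diagonal braiding is diagonal. By Corollary \ref{cor:diagonal}, $\Bbbk^G$ satisfies (P). So Theorem \ref{thm:general} applies. \qed

\smallbreak
For abelian $G$ we can now answer \cite[Question 3]{AA1}.

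\begin{cor}\label{cor:abelian}
In Theorem \ref{thm:A}, suppose that $G$ is abelian and put $\Gamma=\widehat G$, so that $L^J=\toba(V)\#\Bbbk\Gamma$. The Hopf algebras over $L$ are exactly the twists $\uu^{J^{-1}}$, where
\begin{itemize}
\item $U\in\yd{\Bbbk\Gamma}$ satisfies $\dim\toba(V\oplus U)<\infty$, and
\item $\uu$ is a lifting of $\toba(V\oplus U)\#\Bbbk\Gamma$ in which the relations of $\toba(V)$ are not deformed.
\end{itemize}
Two of them are isomorphic by a map that is the identity on $L$ if and only if the corresponding liftings are isomorphic by a map that is the identity on $L^J$. The isomorphism classes of Hopf algebras over $L$ are the orbits of $\Aut L$ on the resulting classes.
\end{cor}

The modules $U$ are read off from \cite{H1}, and the liftings are given by (N3).

\pf
By (N1), a pointed Hopf algebra with group $\Gamma$ that contains $\toba(V)\#\Bbbk\Gamma$ is a lifting of the stated kind, $U$ being a complement of $V$ in its infinitesimal braiding. So the first assertion is Theorem \ref{thm:A} $(i)$. An algebra map that is the identity on $L$ fixes $J$, so it preserves the twisted comultiplications if and only if it preserves the original ones. Finally, every isomorphism restricts to an automorphism of the Hopf coradical.
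\epf

Theorem \ref{thm:B} also gives a criterion that involves only $H$, with no condition on the group.

\begin{cor}
Let $H$ be a Hopf algebra such that $\Rad H_{[0]}$ is a Hopf ideal of $H_{[0]}$. If the infinitesimal braiding of $(\gr H)^*$ is of diagonal type, then $H$ is a cocycle deformation of $\gr H$.
\end{cor}

\pf
The elements of positive degree form a nilpotent ideal of $\gr H$. So the coradical of $(\gr H)^*$ is the Hopf subalgebra $(H_{[0]}/\Rad H_{[0]})^*$. Corollary \ref{cor:diagonal} gives $\Hb^3(\gr H)\simeq\Hb^3((\gr H)^*)=0$, and Proposition \ref{prop:rigid} applies.
\epf

\begin{obs}
Let $G$ be any finite group. Theorem \ref{thm:general} yields Theorem \ref{thm:A} for $G$ as soon as all pointed and copointed Hopf algebras over $G$ are known to be cocycle deformations of bosonizations of Nichols algebras. Conversely, the copointed half of this hypothesis is the case $L=\Bbbk^G$ of Theorem \ref{thm:A}. Since $\yd{\Bbbk^G}\simeq\yd{\Bbbk G}$, that case implies that pointed Hopf algebras with group $G$ are generated by group-like and skew-primitive elements. To our knowledge this is open in general.
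\end{obs}

\section{Hopf algebras over $\Kk$}\label{sec:K}

\subsection{The twist}
Let $\xi$ be a primitive fourth root of unity, let $\Gamma=\langle a\rangle$ be cyclic of order $4$, and put $g=a^2$. In a Hopf algebra containing $\Bbbk\Gamma$, we say that $u$ has \emph{type} $(i,j)\in\Z_4\times\Z_4$ if
\[
\com(u)=u\ot1+a^i\ot u,\qquad au=\xi^jua.
\]
We reserve the letters $x$, $w_k$, $y_k$ and $z_k$, with $k\in\{1,3\}$, for elements of the following types, and for the lines they span in $\yd{\Bbbk\Gamma}$:
\[
x\colon(2,1),\qquad w_k\colon(k,1),\qquad y_k\colon(k,2),\qquad z_k\colon(2,k).
\]
We assign to a monomial the sum of the types of its letters. For $u$, $v$ of types $(i,j)$, $(i',j')$ in this sense, we write $[u,v]=uv-\xi^{ij'}vu$ and $\{u,v\}=uv+vu$.

Let $M=\toba(x)\#\Bbbk\Gamma$, so that $x^2=0$, and set
\[
\Ff=1\ot1+\tfrac12\,xg\ot x.
\]
A direct check shows that $\Ff$ is a twist of $M$. It commutes with $\com(x)$, and
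\[
\Ff(a\ot a)\Ff^{-1}=a\ot a+a^{-1}x\ot ax.
\]
Hence $M^{\Ff}$ is the Hopf algebra $\Kk$ of \cite{GG}, whose generators are $a$, $b=a^{-1}x$, $c=ax$ and $d=a^{-1}$. By Corollary \ref{cor:abelian}, the Hopf algebras over $\Kk$ are the twists $A^{\Ff}$ of the liftings $A\supseteq M$ of $\toba(x\oplus U)\#\Bbbk\Gamma$.

\subsection{The Nichols algebras}
The next lemma is a reformulation of \cite[Theorem A]{X}.

\begin{lema}\label{lem:list}
The algebra $\toba(x\oplus U)$ is finite-dimensional if and only if $U$ is one of
\[
z_1^{\oplus r}\oplus z_3^{\oplus s},\qquad w_k,\qquad w_k\oplus z_1,\qquad w_1\oplus w_3,\qquad y_k,\qquad y_k\oplus z_3,\qquad y_1\oplus y_3.
\]
\end{lema}

\pf
In the Dynkin diagram, a vertex of type $(i,j)$ has label $\xi^{ij}$, and its edge to a vertex of type $(i',j')$ has label $\xi^{ij'+i'j}$. No vertex may have label $1$, so only the types $w_k$, $y_k$, $z_k$ and $(k,3)$ can occur. Count $x$ as a copy of $z_1$, and let $k,l\in\{1,3\}$. Each of the following families of vertices spans a connected diagram that is not in the list of \cite{H1}:
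\begin{gather*}
(z_1,(k,3)),\quad (w_k,z_3),\quad (w_k,w_k),\quad (z_1,y_k,w_l),\quad (y_k,z_1,y_k),\quad (z_l,y_k,z_l),\\
(w_k,z_1,z_1,z_1),\quad (w_1,z_1,w_3,z_1),\quad (y_1,z_1,y_3,z_3).
\end{gather*}
Excluding them leaves the modules in the statement. In the first case $\toba(x\oplus U)$ is an exterior algebra. In the others the diagram is of super type $A$, of rank $2$ or $3$, with parameter of order $4$, and so it is in the list.
\epf

In the cases of super type $A$, the Nichols algebra has dimension $16$ in rank $2$ and $256$ in rank $3$. By \cite[\S5.1]{AA2}, its defining relations are:
\begin{itemize}
\item the squares of the generators with label $-1$;
\item $[u,u']$, for non-adjacent generators $u$, $u'$;
\item $[w_k,[w_k,u]]$, for $u$ adjacent to $w_k$;
\item $[[u,[v,u']],v]$, if the diagram is a path $u$, $v$, $u'$ and $v$ has label $-1$;
\item the fourth powers of the root vectors whose label has order $4$.
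\end{itemize}
When $U$ contains some $y_k$, these root vectors are the $[v,y_k]$ with $v\in\{x,z_3\}$. Modulo the squares of the generators we have $[v,y_k]^4=(vy_k)^4+(y_kv)^4=\{v,y_k\}^4$.

\subsection{The liftings}

\begin{defi}\label{def:u}
Each of the following algebras is generated by $\Gamma$, $x$ and the further elements indicated. Commutation with $a$ and comultiplication are prescribed by the types, and the parameters lie in $\Bbbk$.
\begin{enumerate}
\item[$(i)$] $\uu_k(\mu)$ has the further generator $y=y_k$ and the relations
\[
x^2=0,\qquad y^2=\mu(1-g),\qquad \{x,y\}^4=0.
\]
\item[$(ii)$] $\uu_k(\mu,\nu)$ has the further generators $y=y_k$ and $z=z_3$, the relations in $(i)$, and
\[
z^2=0,\qquad \{x,z\}=0,\qquad \{z,y\}^4=0,\qquad [[x,[y,z]],y]=\nu(1-g).
\]
\item[$(iii)$] $\uu_{1,3}(\mu_1,\mu_3)$ has the further generators $y_1$ and $y_3$, the relations of $\uu_1(\mu_1)$ and $\uu_3(\mu_3)$, and
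\[
\{y_1,y_3\}=0,\qquad [[y_1,[x,y_3]],x]=0.
\]
\end{enumerate}
\end{defi}

We first show that the relations of degree $8$ are never deformed.

\begin{lema}\label{lem:fourth}
Let $v$ and $y$ be elements of types $(2,j)$ and $(k,2)$ in a finite-dimensional Hopf algebra containing $\Bbbk\Gamma$, with $j$ and $k$ odd. If $y^2=\mu(1-g)$, then $\{v,y\}^4=0$.
\end{lema}

\pf
The element $v^2$ is primitive, hence zero. Let $T$ be the Hopf algebra generated by $\Gamma$, $v$ and $y$, with these types and with the relations $v^2=0$, $y^2=\mu(1-g)$. It is enough to show that $s=\{v,y\}^4$ is primitive in $T$. Let $T_7$ be the span of the elements $ua^i$, where $u$ is an alternating word in $v$ and $y$ of length at most $7$. Then
\[
\com(s)-s\ot1-1\ot s\in T_7\ot T_7.
\]

Grade $C=\toba(\Bbbk v\oplus\Bbbk y)\#\Bbbk\Gamma$ by the degree in $v$. By Corollary \ref{cor:diagonal}, the $8$-dimensional Hopf algebra generated by $\Gamma$ and $y$ with $y^2=\mu(1-g)$ is a deformation of $C(0)$ by a cocycle that is trivial on $\Bbbk\Gamma$. Pull this cocycle back along $C\to C(0)$. The resulting deformation $C'$ of $C$ is a quotient of $T$, is still graded by the degree in $v$, and satisfies $\gr C'=C$. The only defining relations of the Nichols algebra of degree less than $8$ are $v^2$ and $y^2$. So $T_7$ maps isomorphically onto the term $C'_7$ of the coradical filtration.

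The image of $s$ lies in $C'_7$, since $s$ vanishes in $C$. It has degree $4$ in $v$, so it is a linear combination of the elements $vyvyvyv\,a^i$. But $a$ commutes with $s$ and anticommutes with these elements. Hence $s=0$ in $C'$. As $T_7\ot T_7$ embeds in $C'\ot C'$, it follows that $s$ is primitive in $T$.
\epf

\begin{prop}\label{prop:liftings}
Let $U$ be as in Lemma \ref{lem:list}. If $U$ contains no $y_k$, then the only lifting of $\toba(x\oplus U)\#\Bbbk\Gamma$ is the bosonization itself. If $U=y_k$, $y_k\oplus z_3$ or $y_1\oplus y_3$, then the liftings are exactly the algebras $\uu_k(\mu)$, $\uu_k(\mu,\nu)$ or $\uu_{1,3}(\mu_1,\mu_3)$, respectively, with arbitrary parameters.
\end{prop}

\pf
Let $A$ be a lifting, and lift the generators to elements of $A$ of the same types. We use two remarks. First, the defining ideal of a Nichols algebra is a graded coideal. So if all relations whose $\Z^\theta$-degree is smaller than that of a relation $r$ hold in $A$, then $\com(r)=r\ot1+g_r\ot r$ in $A$; if moreover $g_r=1$, then $r=0$. Second, no generator commutes with $a$. So every element of $A$ of type $(2,0)$ is a multiple of $1-g$.

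If $U$ contains no $y_k$, then $g_r=1$ for every defining relation $r$. By induction on the degree they all hold in $A$, and $A$ is the bosonization.

Suppose that $U$ contains some $y_k$. By the first remark, those of $x^2$, $z_3^2$, $\{x,z_3\}$, $\{y_1,y_3\}$ and $[[y_1,[x,y_3]],x]$ that occur are zero in $A$. For the last one, note that the smaller relations are $x^2$ and $\{y_1,y_3\}$. The element $y_k^2$ has type $(2,0)$, so it is a multiple of $1-g$. The relations of degree $8$ hold by Lemma \ref{lem:fourth}.

It remains to treat $r=[[x,[y,z]],y]$, where $y=y_k$ and $z=z_3$. With $q=\xi^k$ we have
\[
r=xyzy+yzxy+yxyz+y^2zx+q\,(xzy^2+zyxy+yxzy+yzyx).
\]
Expanding the comultiplication, and using only the types and $\{x,z\}=0$, we get
\[
\com(r)=r\ot1+g\ot r+(1+q)\big((xy^2-y^2x)g\ot z+x\ot(y^2z+zy^2)\big).
\]
Now $y^2=\mu(1-g)$ and $g$ anticommutes with $x$ and $z$. Hence $(xy^2-y^2x)g=-2\mu x$ and $y^2z+zy^2=2\mu z$, and the last summand vanishes. So $r$ has type $(2,0)$, and $r=\nu(1-g)$ for some $\nu$.

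Thus $A$ is a quotient of one of the algebras in Definition \ref{def:u}. The leading terms of its relations define $\toba(x\oplus U)$, so that algebra has dimension at most $\dim A$. It is therefore equal to $A$.

Finally, all parameters occur, by (N3). Indeed, the relations whose scalars can be chosen freely are the $y_k^2$ and $r$. The terms of lower degree in $\tilde r$ do not depend on $\lambda_r$, and neither do the relations of degree at most $3$. So $\nu-\lambda_r$ is independent of $\lambda_r$.
\epf

\subsection*{Proof of Theorem \ref{thm:C}}
By Corollary \ref{cor:abelian}, Lemma \ref{lem:list} and Proposition \ref{prop:liftings}, the Hopf algebras over $\Kk$ are the twists $A^{\Ff}$ with $A$ as in the statement, but with arbitrary parameters in $\Bbbk$. We now determine the isomorphisms.

The dual $\Kk^*$ is generated by a group-like element $h$ and an element $t$, with $h^4=1$, $t^2=h^2-1$, $ht=-th$ and $\com(t)=t\ot h+1\ot t$; see \cite[\S2]{GG}. An automorphism of $\Kk^*$ must fix $h$ and send $t$ to $\pm t$. So the only non-trivial automorphism of $\Kk$ is conjugation by its group-like element $g$. This automorphism extends to every Hopf algebra containing $\Kk$. By Corollary \ref{cor:abelian}, $A^{\Ff}\simeq A'^{\Ff}$ if and only if there is an isomorphism $A\to A'$ fixing $a$ and $x$.

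Such an isomorphism preserves the types, so $A$ and $A'$ have the same $U$. In the algebras of Definition \ref{def:u}, the elements of the type of a given generator form a line. So the isomorphism can only rescale the generators, say $y_k\mapsto p_ky_k$ and $z_3\mapsto p\,z_3$, and every rescaling is allowed. This multiplies the parameter of $y_k^2$ by $p_k^2$, and $\nu$ by $p_k^2p$. Hence the only invariant is the set of parameters that vanish, and we may take them all in $\{0,1\}$.

Item $(ii)$ then has $2+4=6$ members, and item $(iii)$ has $2+1+8+4=15$. \qed

\end{document}
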